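\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\LL}{\mathcal{L}}
\begin{document}

\begin{center}
{\Large\bf Prescribing the current of a thermal ratchet\\ by friction alone}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A Brownian particle in a periodic potential can drift when the temperature varies periodically in space. In the overdamped theory the potential and the temperature fix the direction of the drift, and the friction coefficient affects only its magnitude. We prove that friction has far more control when inertia is retained. Fix any smooth potential without a flat top and any smooth nonuniform temperature. Then every continuous function on a compact interval of positive masses is, up to a small positive factor and to any desired accuracy, the current--mass curve of a suitable static friction profile. At finitely many masses the agreement can be made exact. Any number of species can therefore be sent left, sent right or given zero drift, independently and without time dependent driving. For analytic potentials the two known obstructions, constant potential and constant temperature, are the only ones.
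\end{abstract}

\section*{I. Introduction}

One of the simplest ways to obtain directed motion from thermal noise is to heat a periodic potential unevenly. The effect was found by B\"uttiker \cite{But}, van Kampen \cite{vK} and Landauer \cite{Lan}. Mahato, Pareek and Jayannavar \cite{MPJ} started from a microscopic model and separated the roles of the temperature $T(q)$ and the friction coefficient $\eta(q)$. Their overdamped current in a potential $V(q)$ obeys
\begin{equation}\label{over}
\sgn J=-\sgn\oint\frac{V'(q)}{T(q)}\,dq ,
\end{equation}
where the integral runs over a period. The friction profile does not appear in this rule. For sinusoidal $V$ and $T$ with phase difference $\phi$, the direction is decided by $\sin\phi$.

Less is known when the particle has inertia. Blanter and B\"uttiker \cite{BB} treated weak uniform friction by the method of Risken and Vollmer \cite{RV}. For a small sinusoidal temperature modulation they again found a current proportional to $\sin\phi$, in the same direction as in the overdamped case. Later work showed that inertia is essential for the heat flow and the efficiency \cite{HS,BK}. Two exact statements about the current hold at every mass. It vanishes if the temperature is uniform (Ref.~\cite{Rei}, Sec.~6.4.1). It also vanishes if the potential is constant, as shown for uniform friction by Metzger, Ro and Tailleur \cite{MRT} and for any static friction by Taye \cite{Taye}.

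Current reversals have mostly been sought in other models, because they allow particles to be separated. A nonuniform friction produces reversals in periodically forced systems, both overdamped \cite{DMJ} and inertial \cite{RSRM}. The direction can depend on the mass under colored noise \cite{Lin}, and a chosen mass can be selected by a periodic drive combined with a bias \cite{Sla}. Inertia can also reverse the current driven by a travelling temperature wave \cite{Taye}. Multiple reversals have been obtained by shaping the potential \cite{KL}, and Reimann \cite{Rei} describes how to place reversals at chosen parameter values by interpolating between potentials with opposite currents. This procedure presupposes that opposite currents are available, and it concerns the zeros of the current rather than the whole curve.

In the present work the potential and the temperature are given, and only the static friction profile is free. We show that the entire dependence of the current on the mass can then be prescribed, up to an overall scale, on any compact interval of positive masses. The statement concerns the exact stationary state of the Langevin equation. The potential may be symmetric, the barrier need not be high, and the temperature modulation need not be small. Thus no rule like \eqref{over}, independent of the friction, can hold at finite mass. We know of no earlier result of this kind.

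The mechanism is as follows. Most of the friction is put into one or two thin patches at a common temperature. By themselves these produce no current. A much weaker friction is added just below the top of the barrier, where the temperature is different. It drives a current whose sign can be chosen by choosing the slope on which it is placed. Each passage through a patch randomizes the energy by an amount $\Delta\propto m^{-1/4}$, and the effect of the weak friction depends on its depth below the top in units of $\Delta$. Different depths therefore give different functions of the mass. We prove that these functions form a complete set.

Section II contains the equation of motion, the precise statement and the construction of the patches. The current is calculated in Sec.~III, where the proof is completed and applied to the examples of Ref.~\cite{MPJ}. Section IV discusses the scope of the result.

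\section*{II. Equation of motion at finite mass}

\subsection*{IIA. The Kramers equation and the statement of the result}

We use the Langevin equation of Ref.~\cite{MPJ}, with the mass restored and $k_B=1$:
\begin{equation}\label{lang}
\dot q=\frac pm,\qquad
\dot p=-V'(q)-\frac{\eta(q)}{m}\,p+\sqrt{T(q)\eta(q)}\;\xi(t).
\end{equation}
Here $\xi$ is Gaussian white noise with $\langle\xi(t)\xi(t')\rangle=2\delta(t-t')$. The functions $V$, $T$, $\eta$ are smooth and $2\pi$-periodic, and $T,\eta>0$. We regard $q$ as a point of a ring. The stationary current is $J_\eta(m)=\langle\dot q\rangle/2\pi$. Let $U=\max V$ and $\Sigma=\{q:V(q)=U\}$. Our only further assumption is

\medskip
\noindent(H)\quad {\it $T$ takes some value that it does not take on $\Sigma$.}

\medskip
\noindent{\bf Theorem.} {\it Let $V$ and $T$ satisfy {\rm(H)}. Let $f$ be a continuous real function on $[m_-,m_+]$, where $0<m_-<m_+<\infty$. Let $m_1,\dots,m_n$ be distinct points of this interval, and let $\nu>0$. For every sufficiently small $c>0$ there is a smooth, strictly positive, periodic friction profile $\eta$ such that}
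\begin{equation}\label{main}
\Big|\frac{J_\eta(m)}{c}-f(m)\Big|<\nu\quad(m_-\le m\le m_+),\qquad
J_\eta(m_k)=c\,f(m_k)\quad(1\le k\le n).
\end{equation}

Condition (H) holds for every nonconstant $T$ if $\Sigma$ contains no interval, that is, if $V$ has no flat top. Indeed, the critical values of $T$ form a compact null set by Sard's theorem, so the range of $T$ contains an open interval free of them. Its preimage consists of finitely many arcs, each mapped diffeomorphically onto it. The images of $\Sigma$ under these maps are nowhere dense and cannot cover the interval.

Put $\lambda=m^{-1/2}$, and let $\Lambda$ be the corresponding compact range of $\lambda$. With $v=\lambda p$ and time $\lambda t$, Eq.~\eqref{lang} describes a unit mass with friction $\gamma=\lambda\eta$. Its generator is
\begin{equation}
\LL=v\,\partial_q-V'\partial_v+\gamma\,(T\partial_v^2-v\,\partial_v).
\end{equation}
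The stationary density $P$ satisfies the Kramers equation $\LL^*P=0$, or
\begin{equation}\label{kr}
v\,\partial_qP-V'\partial_vP=\gamma\,\partial_vY,\qquad Y=vP+T\partial_vP .
\end{equation}
The reduced current $I=\int vP\,dv$ does not depend on $q$, and $J=\lambda I$. We write $H=v^2/2+V$ and $\bar\gamma=\oint\gamma\,dq$. From now on brackets denote averages over $P$.

We use three standard facts.

(a) $\LL$ and $\LL^*$ are hypoelliptic \cite{Hor}. A locally bounded family of solutions of $\LL\chi=F$ has locally bounded derivatives, provided $F$ and all its derivatives are locally bounded.

(b) The stationary law is unique, has full support, and has a smooth density with finite moments. If $F$ is smooth, $F=O(1+|v|)$ and $\langle F\rangle=0$, then $\LL\chi=F$ has a smooth solution $\chi=O(1+|v|)$. This follows from geometric ergodicity \cite{MSH}, since the process is hypoelliptic and controllable and has the Lyapunov functions $(1+v^2)^{k/2}$, $k\ge1$.

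(c) A solution of $(v\partial_x+\partial_v^2-v\partial_v)\chi=0$ in a strip $x_0<x<x_1$, $v\in\mathbb R$, is constant if it attains its supremum. This is the strong maximum principle \cite{Bony}.

The identities $\langle\LL v\rangle=\langle\LL H\rangle=0$ give
\begin{equation}\label{bal}
I\bar\gamma=-\langle V'\rangle,\qquad \langle\gamma\,(v^2-T)\rangle=0 .
\end{equation}
The second of these bounds $\langle v^2\rangle$. By tightness and uniqueness, averages of continuous functions of order $1+|v|$ therefore depend continuously on the smooth coefficients $V,T,\gamma$. Further, let $\rho=\int P\,dv$ and $\Pi=\int v^2P\,dv$. Equation \eqref{kr} gives $\Pi'=-V'\rho-\gamma I$. Hence \eqref{bal} implies $\oint|\Pi'|\le2\max|V'|$ and $\oint\gamma\Pi\le\max(\gamma T)$, so that
\begin{equation}\label{pres}
\max\Pi\le \max(\gamma T)/\bar\gamma+2\max|V'| .
\end{equation}

\subsection*{IIB. An estimate independent of the shape of the friction field}

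We shall need a comparison function that remains useful when $\gamma$ almost vanishes on part of the ring. For a function of the energy,
\[
\LL\Psi(H)=\gamma\,[\,T\Psi'+v^2(T\Psi''-\Psi')\,].
\]
Let $E_1=U+2$ and $E_2=U+3+T_{\max}$. Choose a smooth $\Psi$ with $\Psi(E)=2E$ for $E\ge E_2$ and $\Psi(E)=-Ce^{E/T_{\min}}$ for $E\le E_1$. If $C$ is large enough, then for some $C_0$
\[
\LL\Psi(H)\le-\gamma(1+v^2)+C_0\,\gamma\,1_{E_1\le H\le E_2}.
\]
Let $\zeta\ge0$ be smooth, equal to $1$ on $[E_1,E_2]$ and supported in $[E_1-1,E_2+1]$. Then $|v|\ge1$ on the support of $\zeta(H)$, and $|\LL\zeta(H)|\le C_1\gamma$. The constants depend only on $V$ and $T$.

Given a smooth $\beta(q)\ge0$ with $\oint\beta=1$, define the periodic functions
\[
\ell(q)=C_0\int_0^q(\bar\gamma\beta-\gamma)\,dq',\qquad
W=\Psi(H)+\sgn(v)\,\ell(q)\,\zeta(H).
\]
We have $|\ell|\le C_0\bar\gamma$. The second term of $W$ contributes $|v|\ell'\zeta+\sgn(v)\,\ell\,\LL\zeta$ to $\LL W$. Consequently, if $\bar\gamma\le\bar\gamma_*:=1/(2C_0C_1)$,
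\begin{equation}\label{lyap}
\LL W\le-\tfrac12\gamma(1+v^2)+C_0\,\bar\gamma\,\beta(q)\,|v|\,\zeta(H).
\end{equation}

One consequence is immediate. Taking $\beta$ constant and averaging gives $|I|\bar\gamma=|\langle\gamma v\rangle|\le C\bar\gamma$. For $\bar\gamma>\bar\gamma_*$, Eq.~\eqref{bal} bounds $I$ directly. Thus
\begin{equation}\label{speed}
|J_\eta(m)|\le C(V,T)\,m^{-1/2}\qquad\text{for all }\eta\text{ and }m .
\end{equation}
Some scale factor $c$ is therefore unavoidable in \eqref{main}.

\subsection*{IIC. Thin patches of friction}

Choose the unit of energy so that the value in (H) is $T=1$. We call a component of $\{V<U\}$ a {\it well}, and its two ends its {\it rims}. To a right rim $b$ we attach the sign $s=\sgn(T(b)-1)$, and to a left rim the sign $s=-\sgn(T(b)-1)$. We select $N=1$ or $N=2$ points $a_i$ with $T(a_i)=1$, as follows.

If $T-1$ has one sign on $\Sigma$, take $N=1$ and any such point $a_1$. The two rims of its well have opposite signs $s$.

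Otherwise $\Sigma$ splits into two disjoint nonempty compact sets, on which $T<1$ and $T>1$. Start in the first set and move right until the second is reached. The arc traversed since the last visit to the first set is a well with a cold left rim and a hot right rim. Exchanging the two sets gives a well of the opposite kind. Take $N=2$, with one point $a_i$ in each well. The two right rims have opposite signs $s$.

In both cases we have selected one rim of each sign. Put $V_i=V(a_i)$ and $u_i=\sqrt{2(U-V_i)}>0$.

Friction concentrated at the $a_i$ is conveniently described by stretching the coordinate. Let $Q$ be smooth, with $Q(x+2\pi)=Q(x)+2\pi$. Let it equal $a_i$ on a closed interval, the $i$th {\it plateau}, and let $Q'>0$ off the plateaus. For $0<\delta<1$ the map $Q_\delta(x)=(1-\delta)Q(x)+\delta x$ is a diffeomorphism of the ring. Multiplying \eqref{kr} by $Q_\delta'$ gives the Kramers equation in $x$ with the coefficients
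\begin{equation}\label{stretch}
V\circ Q_\delta,\qquad T\circ Q_\delta,\qquad
\tilde\eta=Q_\delta'\cdot(\eta\circ Q_\delta).
\end{equation}
Only the normalization changes. In terms of the current and averages of the stretched problem, the physical current is $\lambda I/\langle Q_\delta'\rangle$.

We may prescribe any smooth $\tilde\eta>0$ and define $\eta$ by \eqref{stretch}. By the continuity noted after \eqref{bal},
\begin{equation}\label{J0}
J_\eta(m)\longrightarrow J^0:=\frac{\lambda I}{\langle Q'\rangle}
\qquad(\delta\to0),
\end{equation}
where the right side is evaluated with $V\circ Q$, $T\circ Q$ and $\tilde\eta$. The convergence is uniform for $\lambda\in\Lambda$ and for compact families of positive $\tilde\eta$.

It is thus enough to study $J^0$. We again write $q,V,T$ for $x,V\circ Q,T\circ Q$, so that $V=V_i$ and $T=1$ on the $i$th plateau. Let $\omega_i$ be smooth with unit integral, positive on an open interval whose closure lies inside that plateau, and zero elsewhere. This interval is the $i$th {\it patch}. We take
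\begin{equation}\label{fric}
\tilde\eta=g^2\sum_{i=1}^N\frac{\omega_i}{u_i}+\epsilon\,\eta_1,
\end{equation}
with $\eta_1$ smooth and positive. The reduced friction is then
\[
\gamma=\sum_iG_i\omega_i+\lambda\epsilon\eta_1,\qquad
G_i=\frac{\Delta^2}{u_i},\qquad \Delta=g\sqrt\lambda .
\]
We keep $g$ so small that $\sum_iG_i<\bar\gamma_*$ and $2\Delta<U-V_i$ for all $\lambda\in\Lambda$.

An energy is called {\it regular} if it is not a critical value of $V$. The regular energies form an open set of full measure. Suppose the selected rim of sign $s$ belongs to well $i$. For regular $h\in(V_i,U)$, let $q(h)$ be the first point with $V=h$ on the way from the patch to this rim. These points form an open set $S_s$, which we call the {\it slope} of sign $s$. The potential maps $S_s$ diffeomorphically onto the regular energies in $(V_i,U)$, and $q(h)$ tends to the rim as $h\to U$.

\section*{III. Macroscopic motion obtained from a shaped friction field}

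In IIIA and IIIB we fix $g$ and let $\epsilon\to0$. To obtain uniform statements, we take this limit along arbitrary sequences on which $\lambda$ converges in $\Lambda$ and $\eta_1$ converges in $C^\infty$ to a positive function. The limits are again called $\lambda$ and $\eta_1$. In IIIC we let $g\to0$.

\subsection*{IIIA. The stationary distribution}

We first show that the limiting distribution does not depend on the mass. It is given by averaging over orbits, as in Refs.~\cite{BB,FW}. Since different orbits here feel frictions of different orders, we give a proof. The use of Fisher information for such limits is known from Ref.~\cite{DLPS}.

Let $b(0)=b'(0)=0$ and $b''(x)=\vartheta(x)/x$, where $0\le\vartheta\le1$ is smooth with compact support in $(0,\infty)$. Then $0\le b(P)\le CP$ and
\[
\LL^*b(P)=\gamma T\,b''(P)(\partial_vP)^2-\gamma\int_0^P\vartheta(x)\,dx .
\]
Integrate with a cutoff in $v$, remove the cutoff, and let $\vartheta$ increase to $1$. This gives $\iint\gamma T(\partial_vP)^2/P=\langle\gamma\rangle$. Together with \eqref{bal} it yields the entropy production
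\begin{equation}\label{ent}
\iint\frac{\gamma Y^2}{TP}\,dq\,dv
=\Big\langle\gamma\Big(\frac1T-1\Big)(v^2-T)\Big\rangle\le C\epsilon .
\end{equation}
The inequality holds because $T=1$ on the patches and $\Pi$ is bounded by \eqref{pres}.

Since $\gamma\ge\epsilon/C$, the integral $\iint Y^2/P$ is bounded. So is $\oint\mathcal F\,dq$, where $\mathcal F=\int(\partial_vP)^2P^{-1}dv$. The Schwarz inequality gives $\rho\le\sqrt{\Pi\mathcal F}$ and $\max_vP\le\sqrt{\rho\mathcal F}$, whence $\int P^{5/3}dv\le C\mathcal F$. Thus the densities $P$ are uniformly integrable and tight. By the Schwarz inequality the same is true of $vP$ and $Y$. Along a subsequence all three converge weakly in $L^1$.

By \eqref{ent}, $\gamma Y\to0$ in $L^1$. The limiting $Y$ therefore vanishes on the patches, and the limiting $P$ is invariant under the Hamiltonian flow. Up to a null set, phase space is a countable union of bands of periodic orbits of regular energy. On each band $P=p(H)$, with $p$ locally absolutely continuous, and $Y=v(p+Tp')$.

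If the orbits of a band cross a patch, $Y=0$ there gives $p'=-p$. Otherwise they are closed orbits below the barrier, on which $\gamma=\lambda\epsilon\eta_1$. In that case test \eqref{kr} with a smooth function of $H$ on the band, continued by constants inside and outside it. Dividing by $\lambda\epsilon$ and passing to the limit gives $\oint\eta_1Y\,dq=0$ along almost every orbit. In both cases
\begin{equation}\label{ode}
\partial_vP=-\frac{vP}{\Theta},\qquad
\Theta=\begin{cases}
1&\text{on orbits that cross a patch},\\[2pt]
\oint\eta_1Tv\,dq\big/\oint\eta_1v\,dq&\text{on the other orbits},
\end{cases}
\end{equation}
with the integrals taken along the orbit.

For almost every $q$, $P$ is absolutely continuous in $v$, so \eqref{ode} can be integrated across the bands. Since $\Theta$ is even in $v$, so is $P$. Hence $P=P_0e^{-H}$ for $H>U$, with the same constant $P_0$ for both directions of motion. Equation \eqref{ode} and the normalization now determine $P$, and $P>0$. The limit is thus unique. It depends continuously on $\eta_1$, and not at all on $\lambda$. With $\omega=N^{-1}\sum_i\omega_i$ we conclude that
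\begin{equation}\label{alpha}
\frac{\langle\omega\rangle}{\langle Q'\rangle\iint\omega e^{-H}}
\longrightarrow\alpha(\eta_1):=\frac{P_0}{\iint Q'P}>0,
\end{equation}
where $\alpha$ is continuous and independent of the mass.

\subsection*{IIIB. The current produced by weak friction on the slopes}

We return to $\epsilon>0$ and express the current through a Poisson equation, as is usual in homogenization \cite{HP}. Put $\hat I=I/\langle\omega\rangle$. Since $\langle v\omega\rangle=I$, fact (b) provides a solution $\chi=O(1+|v|)$ of
\begin{equation}\label{pois}
\LL\chi=(\hat I-v)\,\omega .
\end{equation}
Multiply by $e^{-H}$, integrate, and use $\LL^*e^{-H}=\gamma(T-1)(v^2-1)e^{-H}$. This gives the exact formula
\begin{equation}\label{exact}
\hat I\iint\omega e^{-H}=\lambda\epsilon\oint\eta_1(T-1)\,\kappa\,dq,
\qquad \kappa(q)=\int\chi\,(v^2-1)e^{-H}dv .
\end{equation}
Adding a constant to $\chi$ does not change $\kappa$.

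\medskip
{\it A bound on $\chi$.} In \eqref{lyap} take $\beta$ with compact support in the first patch. Let $K$ be the compact set where $q\in\operatorname{supp}\beta$ and $H\le E_2+1$. Normalize $\chi$ by $\min_K\chi=0$, and put $M=\max_K\chi$. We have $\omega\le C\gamma$, with $C$ depending on $g$ but not on $\epsilon\eta_1$. For large $C$, the functions $\pm\chi-C(1+|\hat I|)W$ therefore have a strictly positive image under $\LL$ outside $K$. They tend to $-\infty$ as $|v|\to\infty$, so their maxima lie in $K$. Hence
\begin{equation}\label{two}
-C(1+|\hat I|)(1+v^2)\le\chi\le M+C(1+|\hat I|)(1+v^2).
\end{equation}
Inserting this in \eqref{exact} gives $|\hat I|\le C(1+M)\max(\epsilon\eta_1)$ when $\epsilon\eta_1$ is small.

Suppose that $M\to\infty$ along some sequence with $\epsilon\eta_1\to0$ in $C^\infty$ and $\lambda$ convergent. In the first patch use the coordinate $x=\int^q\gamma\,dq'$. Equation \eqref{pois} becomes
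\[
(v\partial_x+\partial_v^2-v\partial_v)\frac{\chi}{M}=\frac{(\hat I-v)\,\omega}{\gamma M},
\]
and the right side tends to zero locally with all derivatives. By (a), a subsequence of $\chi/M$ converges locally uniformly to a solution of the homogeneous equation. By \eqref{two} the limit lies between $0$ and $1$, and it takes both values on $K$. This contradicts (c). There is consequently a constant $C_g$ such that
\begin{equation}\label{bound}
|\chi|\le C_g(1+v^2),\qquad|\kappa|\le C_g,
\end{equation}
for all $\lambda\in\Lambda$ and all positive $\epsilon\eta_1$ in a fixed $C^\infty$ neighbourhood of zero. Note that $C_g$ does not depend on $\eta_1$.

\medskip
{\it The limit $\epsilon\to0$.} Now $\hat I\to0$, and a subsequence of $\chi$ converges weakly on bounded sets. The limit solves \eqref{pois} with $\epsilon=\hat I=0$ in the sense of distributions. Outside the patches it is constant along almost every orbit. In patch $i$ we call it $\chi_i$ and use the coordinate $\sigma=\int^q\omega_i\in(0,1)$. Then
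\begin{equation}\label{slab}
v\,\partial_\sigma\chi_i+G_i\,e^{H}\partial_v\big(e^{-H}\partial_v\chi_i\big)=-\frac vN .
\end{equation}

By (a), $\chi_i$ is smooth inside the patch. Multiplying \eqref{slab} by $\chi_ie^{-H}$ and using \eqref{bound} shows that $\|\partial_v\chi_i\|<\infty$, where $\|\cdot\|$ is the norm of $L^2(e^{-H}d\sigma\,dv)$. We recall that a function in $L^2(0,1;H^1_{\rm loc})$ with $\sigma$-derivative in $L^2(0,1;H^{-1}_{\rm loc})$ belongs to $C([0,1];L^2_{\rm loc})$, with a corresponding bound (Ref.~\cite{Ev}, Sec.~5.9). This applies to $\chi_i$ away from $v=0$. In view of \eqref{bound}, $\chi_i$ therefore attains its values at $\sigma=0,1$ strongly in $L^2(|v|e^{-H}dv)$. They agree with the values just outside the patch, because \eqref{pois} makes $\int v\chi\varphi\,dv$ continuous in $q$ for each test function $\varphi(v)$.

Write $\chi_i^\pm(\sigma,E)$ for the values at $v=\pm v_i(E)$, where $v_i(E)=\sqrt{2(E-V_i)}$. An orbit that leaves a patch with regular energy $E<U$ returns to the same face. For $E>U$ it reaches the next patch. Thus, for almost every $E$ and with indices modulo $N$,
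\begin{equation}\label{match}
\chi_i^+=\chi_i^-\ \text{ at }\sigma=0,1\quad(E<U),\qquad
\chi_i^\pm(1,E)=\chi_{i+1}^\pm(0,E)\quad(E>U).
\end{equation}

Suppose that functions $r_i$, with the growth, finite norm and boundary values just described, satisfy \eqref{match}. Suppose also that they satisfy \eqref{slab} with right side $e^H\partial_v(e^{-H}F_i)$. Multiply by $r_ie^{-H}$, integrate and sum over $i$. The boundary terms cancel by \eqref{match}, since $|v|\,dv=dE$. The Schwarz inequality then gives
\begin{equation}\label{energy}
\sum_iG_i\|\partial_vr_i\|^2\le\sum_iG_i^{-1}\|F_i\|^2 .
\end{equation}
Taking $F_i=0$ shows that the solution of \eqref{slab}, \eqref{match} is unique up to one additive constant. Since $i+1\equiv i-1$ modulo $N$, the functions $-\chi_i(1-\sigma,-v)$ also form a solution. We may therefore fix the constant so that
\begin{equation}\label{sym}
\chi_i(1-\sigma,-v)=-\chi_i(\sigma,v).
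\end{equation}

Define
\[
D_i(E)=G_i\int_0^1(\partial_v\chi_i)(\sigma,v_i(E))\,d\sigma .
\]
Integrating \eqref{slab} over $\sigma$ gives $\chi_i^+(1,E)-\chi_i^+(0,E)=D_i-D_i'-1/N$. Together with \eqref{bound} and $\|\partial_v\chi_i\|<\infty$, this shows that $D_i$ and $D_i'$ are locally bounded and grow at most polynomially. By \eqref{sym},
\[
\chi_i^++\chi_i^-=\pm\,(D_i-D_i'-1/N),
\]
with the upper sign at the right face and the lower sign at the left face.

Every orbit through a point of a slope is connected to the adjacent face without turning. Hence on the slopes $\kappa$ converges weakly to a uniquely determined function $\kappa^0$. With $h=V(q)$,
\begin{align}
\kappa^0(q)&=\pm\int_h^\infty\Big(D_i-D_i'-\frac1N\Big)\frac{2(E-h)-1}{\sqrt{2(E-h)}}\,e^{-E}dE\notag\\
&=\pm\int_h^\infty\frac{D_i'(E)\,e^{-E}}{\sqrt{2(E-h)}}\,dE .\label{kappa}
\end{align}
The second line follows by parts, since the weight in the first is $-\partial_E[\sqrt{2(E-h)}\,e^{-E}]$.

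Let $\eta_*$ be any bounded function that vanishes outside $S_+\cup S_-$, and put
\begin{equation}\label{Rdef}
\mathcal R[\eta_*](\lambda)=\lambda^2\oint\eta_*\,(T-1)\,\kappa^0\,dq .
\end{equation}
Write $\eta_1=\eta_*+(\eta_1-\eta_*)$ in \eqref{exact}, and use \eqref{J0}, \eqref{alpha} and \eqref{bound}. We obtain
\begin{equation}\label{resp}
\limsup_{\epsilon\to0}\Big|\frac{J^0}{\epsilon\,\alpha(\eta_1)}-\mathcal R[\eta_*](\lambda)\Big|
\le C_g'\oint|\eta_1-\eta_*|\,dq ,
\end{equation}
with $C'_g$ independent of $\eta_1$, $\eta_*$ and $\lambda$.

\subsection*{IIIC. The boundary layer at the top of the barrier}

For small $\Delta$ the solution of \eqref{slab}, \eqref{match} has a layer of width $\Delta$ at $E=U$. Layers of this type were analysed by Risken and Vollmer \cite{RV} and by Mel'nikov \cite{Mel}. We need convergence to a scaling form, but not its explicit expression. Constants in this subsection are independent of $\Delta$.

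We begin with an approximate solution. Put
\[
w_i(E)=\frac{G_iv_i(E)}{\sum_jG_jv_j(E)} .
\]
These functions do not depend on $\Delta$. They are bounded with their derivatives for $E\ge U-\Delta$, their sum is $1$, and $w_i(U)=1/N$. Let $X(E)=0$ for $E\le U$ and $X'=1/\sum_jG_jv_j$ for $E>U$. Let $\zeta_0$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. Define
\[
B_i(E)=w_i(E)\,\zeta_0\Big(\frac{E-U}{\Delta}\Big),\qquad\theta_i=B_i-B_i',
\]
\[
\chi_i^{\rm app}=\sgn(v)X(H)+\big(\sigma-\tfrac12\big)\big(\theta_i(H)-1/N\big).
\]
Below $U$ this function is even in $v$, and above $U$ we have $\sum_i\theta_i=1$. As $N\le2$, it therefore satisfies \eqref{match}.

Since $v\theta_i=-e^H\partial_v(e^{-H}B_i)$, inequality \eqref{energy} applies to $r_i=\chi_i-\chi_i^{\rm app}$ with
\[
F_i=B_i-G_i\partial_v\chi_i^{\rm app}
=B_i-w_i1_{H>U}-G_i\big(\sigma-\tfrac12\big)v\,\theta_i' .
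\]
This vanishes for $H<U-\Delta$. It is $O(1)$ for $U-\Delta<H<U$, where $\theta_i'=O(\Delta^{-2})$, and it is $O(\Delta^2|v|)$ for $H>U$. Thus $\|F_i\|^2\le C\Delta$. Since $G_i\partial_v\chi_i=G_i\partial_vr_i+B_i-F_i$, it follows that
\begin{equation}\label{est}
\big\|G_i\partial_v\chi_i-w_i1_{H>U}\big\|^2\le C\Delta .
\end{equation}

Now set $Z_i(\sigma,y)=\Delta\,\chi_i^+(\sigma,U+\Delta y)$, so that $G_i\partial_v\chi_i=(v_i/u_i)\,\partial_yZ_i$. Equations \eqref{slab}, \eqref{match} and \eqref{sym} become
\begin{equation}\label{Zeq}
\partial_\sigma Z_i+(\partial_y-\Delta)\Big(\frac{v_i}{u_i}\,\partial_yZ_i\Big)=-\frac\Delta N,
\end{equation}
\begin{equation}\label{Zbc}
Z_i(1,y)=-Z_i(0,y)\quad(y<0),\qquad Z_i(1,y)=Z_{i+1}(0,y)\quad(y>0).
\end{equation}
By \eqref{est}, $\partial_yZ_i$ is bounded in $L^2$ on bounded ranges of $y$. Average $Z_i$ in $y$ with a smooth weight of unit integral supported in $(-2,-1)$. By \eqref{Zeq} the $\sigma$-derivative of this average is bounded in $L^2$. By \eqref{Zbc} its two end values are opposite. The average is therefore bounded, and Poincar\'e's inequality bounds $Z_i$ in $L^2(0,1;H^1_{\rm loc})$. Equation \eqref{Zeq} bounds $\partial_\sigma Z_i$ in $L^2(0,1;H^{-1}_{\rm loc})$.

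As $\Delta\to0$, a subsequence thus converges weakly together with its boundary values. The limit satisfies \eqref{Zbc} and
\begin{equation}\label{heat}
\partial_\sigma Z_i+\partial_y^2Z_i=0,\qquad
\partial_yZ_i-N^{-1}1_{y>0}\in L^2\big((0,1)\times\mathbb R\big).
\end{equation}

This problem has only one solution. The difference $z_i$ of two solutions has $\partial_yz_i\in L^2$, so its $L^2$ norm on $|y|<2R$ is $O(R)$. Multiply its equation by $z_i$ and by a cutoff that falls from $1$ to $0$ on $R<|y|<2R$. Integrate and sum over $i$. The boundary terms cancel, and
\[
\sum_i\iint_{|y|<R}(\partial_yz_i)^2\le C\sum_i\Big(\iint_{|y|>R}(\partial_yz_i)^2\Big)^{1/2}\longrightarrow0
\qquad(R\to\infty).
\]
So the $z_i$ are constant, and they vanish by \eqref{Zbc}. Uniqueness shows that the whole family converges. For $N=2$ it also gives $Z_1=Z_2$. We call the limit $Z$.

We have proved that, weakly in $L^2_{\rm loc}$,
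\begin{equation}\label{Dlim}
D_i(U+\Delta y)\longrightarrow d(y):=\int_0^1\partial_yZ\,d\sigma .
\end{equation}
By \eqref{heat}, $d'=Z(0,\cdot)-Z(1,\cdot)$. This is locally square integrable, and it vanishes for $y>0$. Hence
\begin{equation}\label{dprop}
d\in H^1_{\rm loc}(\mathbb R),\qquad d=1/N\ \text{ on }[0,\infty),\qquad d\in L^2(-\infty,0).
\end{equation}
In particular $d$ is continuous, and so it is not identically zero on the negative axis.

We now place friction inside the layer. For $\psi\in C_c^\infty(-\infty,0)$ let
\begin{equation}\label{etastar}
\eta_{s,\psi}(q)=\sqrt{\frac2g}\;e^{U}\,\psi\Big(\frac{V(q)-U}{g}\Big)\frac{|V'(q)|}{|T(q)-1|}\quad\text{on }S_s,
\end{equation}
and let $\eta_{s,\psi}=0$ elsewhere. For small $g$ its support is close to the rim, where $T-1$ is bounded away from zero and has a fixed sign. Introduce the Abel integral
\[
\mathcal A\psi(y)=\int_{-\infty}^y\frac{\psi(z)}{\sqrt{y-z}}\,dz .
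\]
It is smooth and vanishes for large negative $y$. As $y\to+\infty$ it is $O(y^{-1/2})$, with derivative $O(y^{-3/2})$. Substitute $h=U+gz$ and $E=U+gy$ in \eqref{kappa} and \eqref{Rdef}, and integrate by parts. The result is
\begin{equation}\label{Rg}
\mathcal R[\eta_{s,\psi}](\lambda)=-s\lambda^2\int D_i(U+gy)\,\frac{d}{dy}\big[e^{-gy}\mathcal A\psi(y)\big]\,dy .
\end{equation}

On bounded ranges of $y$ we can use \eqref{Dlim}, with $\Delta=g\sqrt\lambda$. For the tail, \eqref{est} gives
\[
\int_0^\infty|D_i-w_i|^2\,v_i^{-1}e^{-gy}dy\le C,\qquad v_i^2=u_i^2+2gy .
\]
The derivative in \eqref{Rg} is $O\big(y^{-3/2}(1+gy)e^{-gy}\big)$, and $0\le w_i\le1$. By the Schwarz inequality the range $y>y_0$ therefore contributes $O(y_0^{-1/2})$, uniformly in $g$ and $\lambda$. It follows that, as $g\to0$ and uniformly on $\Lambda$,
\begin{equation}\label{Rlim}
\mathcal R[\eta_{s,\psi}](\lambda)\longrightarrow s\,\lambda^2R_\psi(\lambda),\qquad
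R_\psi(\lambda)=-\int d\Big(\frac y{\sqrt\lambda}\Big)(\mathcal A\psi)'(y)\,dy .
\end{equation}
The mass enters $R_\psi$ only through a dilation of the single function $d$.

\subsection*{IIID. Macroscopic motion with a prescribed dependence on the mass}

The functions $R_\psi$, with $\psi$ of arbitrary sign, form a linear subspace of $C(\Lambda)$. We show that it is dense. Suppose that a finite signed measure $\mu$ on $\Lambda$ annihilates it, and put
\[
\bar d(y)=\int d(y/\sqrt\lambda)\,\mu(d\lambda).
\]
By \eqref{dprop}, $\bar d$ lies in $H^1_{\rm loc}$, is constant for $y\ge0$, and is square integrable for $y<0$. Our supposition reads $\int\bar d\,'\,\mathcal A\psi\,dy=0$ for every $\psi$, that is,
\[
\int_z^0\frac{\bar d\,'(y)}{\sqrt{y-z}}\,dy=0\qquad\text{for almost every }z<0 .
\]
Multiplying by $(z-x)^{-1/2}$ and integrating over $x<z<0$ gives $\pi[\bar d(0)-\bar d(x)]=0$. Thus $\bar d$ is constant, and hence zero.

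We now argue as in Wiener's theorem on translates. The function $k(\tau)=e^{\tau/2}d(-e^\tau)$ is a nonzero element of $L^2(\mathbb R)$. The equation $\bar d=0$ says that $\int\lambda^{1/4}k(\tau-\frac12\ln\lambda)\,\mu(d\lambda)=0$. Its Fourier transform is
\[
\hat k(\Omega)\int\lambda^{1/4-i\Omega/2}\,\mu(d\lambda)=0 .
\]
The integral is an entire function of $\Omega$ that vanishes on a real set of positive measure. It therefore vanishes identically. All moments of $\mu$ are then zero, so $\mu=0$. Density follows from the Hahn--Banach theorem.

Friction cannot be negative, and this is why two slopes are needed. Write $\psi=\psi_+-\psi_-$ with nonnegative $\psi_\pm\in C_c^\infty(-\infty,0)$. Then $\eta_*=\eta_{+,\psi_+}+\eta_{-,\psi_-}$ is nonnegative, and $\mathcal R[\eta_*]\to\lambda^2R_\psi$ by \eqref{Rlim}. So, given a continuous function on $\Lambda$ and a tolerance, for every sufficiently small $g$ some bounded $\eta_*\ge0$ makes $\mathcal R[\eta_*]$ approximate it within that tolerance.

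We can now prove the theorem. Choose continuous functions $0\le f_j\le1$ with disjoint supports and $f_j(m_k)=\delta_{jk}$. For $t$ in the cube $[-1,1]^n$ put
\[
f^t=f+\frac\nu2\sum_jt_jf_j .
\]
Choose one small $g$, and a profile $\eta_*^t\ge0$ for each of the $2^n$ vertices $t$, so that the first inequality below holds on $\Lambda$. With $g$ now fixed, choose smooth $\eta_1^t>0$ satisfying the second:
\[
\big|\mathcal R[\eta_*^t](\lambda)-f^t(\lambda^{-2})\big|\le\frac\nu4,\qquad
C_g'\oint|\eta_1^t-\eta_*^t|\,dq\le\frac\nu8 .
\]
Extend $\eta_*^t$ and $\eta_1^t$ to the cube by multilinear interpolation. This takes convex combinations and reproduces $f^t$, so both inequalities and the positivity of $\eta_1^t$ persist.

In \eqref{fric} take $\eta_1=\eta_1^t$ and $\epsilon=c/\alpha(\eta_1^t)$. By IIIA this choice does not depend on the mass. Estimate \eqref{resp} holds along every sequence on which $c\to0$ and $(\lambda,t)$ converges. By compactness, $|J^0/c-f^t|\le7\nu/16$ for all $m$ and $t$ once $c$ is small enough.

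Fix such a $c$, and take $\delta$ small in \eqref{J0}. Equation \eqref{stretch} gives smooth positive profiles $\eta^t$, continuous in $t$, for the original potential and temperature. They satisfy
\begin{equation}\label{final}
\Big|\frac{J_{\eta^t}(m)}c-f^t(m)\Big|<\frac\nu2
\qquad(m_-\le m\le m_+,\ t\in[-1,1]^n).
\end{equation}

The last step is a form, in several variables, of the interpolation argument of Ref.~\cite{Rei}. By \eqref{final}, the continuous map with components
\[
t\longmapsto\frac2\nu\Big(f^t(m_k)-\frac{J_{\eta^t}(m_k)}c\Big)
=t_k+\frac2\nu\Big(f(m_k)-\frac{J_{\eta^t}(m_k)}c\Big)
\]
sends the cube into itself. Brouwer's theorem gives a fixed point, at which $J_{\eta^t}(m_k)=cf(m_k)$ for all $k$. Since $|f^t-f|\le\nu/2$, the uniform bound in \eqref{main} follows from \eqref{final}. This completes the proof.

\medskip
As an example, take the sinusoidal profiles of Ref.~\cite{MPJ},
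\[
V=V_0(1-\cos q),\qquad T=T_0-T_1\cos(q-\phi),\qquad V_0>0,\quad 0<T_1<T_0 .
\]
Here $\Sigma=\{\pi\}$, and (H) holds for every $\phi$. A single patch suffices, at any point whose temperature differs from $T(\pi)$. The weak friction is placed mainly on the two sides of $q=\pi$. At any given mass the current can thus be made to run against the overdamped direction \eqref{over}. It can also be given either sign at $\phi=0$ or $\pi$, where the overdamped current vanishes for every friction profile.

The model with two baths in Ref.~\cite{MPJ} is covered when both couplings may vary in space. Baths at temperatures $T_A\ne T_B$, with friction coefficients $\Gamma_A(q)$ and $\Gamma_B(q)$, give exactly \eqref{lang} with
\[
\eta=\Gamma_A+\Gamma_B,\qquad T=(T_A\Gamma_A+T_B\Gamma_B)/\eta .
\]
Every pair $(\eta,T)$ with $T$ strictly between $T_A$ and $T_B$ arises in this way. Two baths therefore suffice for \eqref{main}, however close their temperatures are.

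\section*{IV. Summary and Discussion}

We have shown that a static friction profile can give the current of a thermally inhomogeneous ratchet any dependence on the mass, in the sense of \eqref{main}. For real analytic $V$ and smooth $T$ this yields a complete alternative. If $V$ is constant, the current vanishes by \eqref{bal}. If $T$ is constant, the stationary state is the Gibbs state and the current again vanishes. In every other case (H) holds and the theorem applies.

Choosing $f$ with alternating signs gives any number of current reversals, each inside a prescribed window of masses. For $n$ noninteracting species of distinct masses, the signs and the ratios of the $n$ currents can be prescribed exactly. For instance, one species can be moved while all the others have zero drift.

The species may also couple to the medium with different strengths. If species $k$ feels the friction $r_k\eta(q)$, the scaling of Sec.~IIA shows that its current is $r_k^{-1}J_\eta(m_k/r_k^2)$. Under (H), the species can therefore be steered independently if and only if the numbers $m_k/r_k^2$ are distinct.

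The result has limits. The constructed profiles are sharply peaked, and their total damping over a period is weak for the masses concerned. They depend on the chosen mass interval, so there is no conflict with \eqref{over}, which describes $m\to0$ at fixed $\eta$. The currents are small. Equation \eqref{speed} shows that $c$ cannot be arbitrary, but the proof gives no estimate of the largest admissible $c$ for a given curve and tolerance. Such an estimate would be needed to judge a practical separation device. Finally, we have not treated potentials with a flat top on which the temperature takes all of its values.

\end{document}
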